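\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{qn}{Question}[section]
\newtheorem{rk}{Remark}[section]
\newcommand{\Pyr}{\operatorname{Pyr}}
\newcommand{\FF}{\mathbb{F}}
\begin{document}

\title{Non-partitionability for Cohen-Macaulay Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Garsia's conjecture [Ga] that the order complex of every
Cohen-Macaulay poset is partitionable. Our posets $Q_{m,n}$ carry an action
of $S_m\times S_n$. A lexicographic shelling for the quotient complex, in the
style of Hersh [He1], shows that they are Cohen-Macaulay over every field,
whereas a partitioning would force $mn\le m+n$. This gives a counterexample
with $27$ elements. We also give a counterexample which is the proper part of
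a lattice.

Thus a Cohen-Macaulay complex with a shellable quotient need not be
partitionable. In the other direction, we find a permutation group $G$ for
which the quotient $\Delta(B_{30})/G$ of a Boolean algebra has no
partitioning. As an application of the posets $Q_{m,n}$, we show that
Stanley's depth conjecture fails for Cohen-Macaulay quotients by edge ideals,
with a gap that grows linearly in the number of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite ranked poset, and let $\Delta(P)$ denote its order
complex, whose faces are the chains in $P$. A partitioning of $\Delta(P)$
divides the chains into boolean intervals, each topped by a maximal chain. It
interprets the flag $h$-vector, because $h_S$ is then the number of intervals
whose bottom chain has rank set $S$. The numbers $h_S$ are nonnegative
whenever $P$ is Cohen-Macaulay. In 1980, Garsia [Ga] conjectured that a
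partitioning always accounts for this:
\begin{quote}
{\em The order complex of every Cohen-Macaulay poset is partitionable.}
\end{quote}

Stanley [St1] made the same conjecture for all Cohen-Macaulay simplicial
complexes. His version was disproved by Duval, Goeckner, Klivans and Martin
[DGKM], and Juhnke-Kubitzke and Venturello [JV] then found a balanced
counterexample. See [Wo] for a recent discussion of how scarce such examples
are. An order complex is not only balanced but flag, and its edges obey
transitivity. To our knowledge Garsia's conjecture has remained open, and no
flag counterexample to Stanley's version was known. We prove the following.

\begin{thm}\label{main}
There is a ranked poset with $27$ elements whose order complex is
$3$-dimensional and constructible, hence Cohen-Macaulay over every field, but
is not partitionable.
\end{thm}

\begin{thm}\label{lattice}
There is a finite lattice whose proper part has an order complex which is
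$3$-dimensional and Cohen-Macaulay over every field, but is not partitionable.
\end{thm}

Our shelling resembles that of Hersh [He1]. For a group $G$ acting on $P$, she treats
the quotient $\Delta(P)/G$ as a balanced boolean cell complex, orders its
facets lexicographically, and reads off minimal new faces from topological
descents, extending [BW] and [Ko]. Where this order is not a shelling, she
builds a partitioning from partitionings of small subcomplexes of links. In
that work the quotient is the object of interest. We use it to study the poset
above it. We build a poset with many interchangeable parts and certify the
Cohen-Macaulay property by shelling a quotient with only $17$ facets. We then
show that the partitionings of certain subcomplexes of links cannot be fitted
together.

We borrow from [DGKM] the device of gluing many copies of a complex and
applying the pigeonhole principle. Lemma \ref{walk} below was abstracted from
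the forced choices in their smallest relative example. It lets us place the
obstruction in trees, which can be arranged without violating transitivity.

Section \ref{liftsec} shows how to pass from a quotient complex to the poset.
Section \ref{shellsec} gives the lexicographic shelling, and Section
\ref{partsec} gives the obstruction, completing the proof of Theorem
\ref{main}. Theorem \ref{lattice} is proved in Section \ref{latsec}.
Shellings and partitionings of $\Delta(B_n)/G$ were found for various
permutation groups in [GS], [Re], [He1] and [He2], and Section \ref{boolsec}
shows that a partitioning does not always exist. Section \ref{depthsec}
applies our examples to Stanley depth.

We close the introduction with terminology. Posets are written without
$\hat 0$ and $\hat 1$, and $\hat P$ denotes $P$ with these adjoined. In
particular $\Delta(B_n)$ is the order complex of the nonempty proper subsets
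of $\{1,\dots,n\}$. Minimal elements have rank $1$. The {\bf support} of a
chain is its set of ranks, and we often write a chain as a word. The faces of
$\Delta(P)/G$ are the $G$-orbits of chains. Each facet of $\Delta(P)/G$ has
exactly one face with any given support.

\begin{defn}
An {\bf interval decomposition} of a complex expresses its face poset as a
disjoint union of intervals $[G_k,F_k]$. We write $T(\sigma)$ for the top of
the interval containing the face $\sigma$. The decomposition is a
{\bf partitioning} if every $F_k$ is a facet.
\end{defn}

\begin{defn}
Order the facets $F_1,\dots,F_t$ of a pure simplicial complex. A vertex
$x\in F_k$ is a {\bf topological descent} of $F_k$ if $F_k-x$ lies in an
earlier facet. The order is a {\bf shelling} if, for each $k$, the set of
topological descents of $F_k$ lies in no earlier facet.
\end{defn}

\begin{defn}[Hochster]
A pure $k$-dimensional simplicial complex is {\bf constructible} if it is a
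simplex, or if it is the union of two constructible $k$-dimensional complexes
whose intersection is constructible of dimension $k-1$.
\end{defn}

Connected graphs are constructible, and so are cones over constructible
complexes. We will use the following standard facts (see [Ho] and
[Bj, Section 11]).

\begin{prop}\label{glue}
Shellable complexes are constructible, and constructible complexes are
Cohen-Macaulay over every field. The union of two $k$-dimensional
Cohen-Macaulay complexes is Cohen-Macaulay if their intersection is
Cohen-Macaulay of dimension $k-1$.
\end{prop}

\section{Constructibility from a quotient complex shelling}\label{liftsec}

Let $Q$ be a ranked poset. Let $I$ be an order ideal and $J$ an order filter
of $Q$, with $I\cap J=\emptyset$.

\begin{defn}
For $m,n\ge 0$, form $Q_{m,n}$ from $Q$ by replacing $I$ with $m$ copies
$I_1,\dots,I_m$ and replacing $J$ with $n$ copies $J_1,\dots,J_n$. Elements of
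different copies of $I$ are incomparable, and so are elements of different
copies of $J$. Any other two elements are related as their images in $Q$ are.
\end{defn}

This relation is transitive. Indeed, suppose $x<y<w$. If $w\in I_i$, then $y$
and $x$ also lie in $I_i$, because $I$ is an ideal. If $x\in J_j$, then $y$
and $w$ also lie in $J_j$, because $J$ is a filter. Hence $x$ and $w$ never
lie in different copies of the same set, and $x<w$.

Suppose $m,n\ge1$. Let $Q^{ij}$ be the copy of $Q$ consisting of $I_i$, $J_j$
and $Q-I-J$. Every chain of $Q_{m,n}$ lies in some $Q^{ij}$. The group
$S_m\times S_n$ acts by permuting the copies of $I$ and of $J$, and two chains
are in the same orbit exactly when they have the same image in $Q$. Therefore
$$\Delta(Q_{m,n})/S_m\times S_n\;\cong\;\Delta(Q).$$

\begin{thm}\label{lift}
Suppose the quotient complex $\Delta(Q)$ is shellable of dimension $k$.
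Suppose that $\Delta(Q-I)$ and $\Delta(Q-J)$ are shellable of dimension $k-1$,
and that $\Delta(Q-I-J)$ is shellable of dimension $k-2$. Then
$\Delta(Q_{m,n})$ is constructible of dimension $k$ for all $m,n\ge1$.
\end{thm}

\begin{proof}
If several copies of a constructible complex are identified along a
constructible subcomplex of codimension one, the result is constructible, as
one sees by adding the copies one at a time. We apply this three times.

The complex $\Delta(Q_{0,n})$ consists of $n$ copies of $\Delta(Q-I)$
identified along $\Delta(Q-I-J)$, so it is constructible of dimension $k-1$.
The complex $\Delta(Q_{1,n})$ consists of $n$ copies of $\Delta(Q)$ identified
along $\Delta(Q-J)$, so it is constructible of dimension $k$. Finally,
$\Delta(Q_{m,n})$ consists of $m$ copies of $\Delta(Q_{1,n})$ identified along
$\Delta(Q_{0,n})$.
\end{proof}

\section{A lexicographic shelling for $\Delta(Q_{m,n})/S_m\times S_n$}
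\label{shellsec}

From now on $Q$ is the poset with the following twelve elements, listed by
rank from $1$ to $4$:
\begin{equation}\label{list}
a,\ c;\qquad b,\ \bar e,\ d,\ z;\qquad \bar b,\ \bar d,\ e,\ \bar z;\qquad
\bar a,\ \bar c .
\end{equation}
Its covering relations are
$$
\begin{array}{l@{\qquad\quad}l@{\qquad\quad}l}
a\prec b,\ \bar e & b\prec \bar b,\ \bar d,\ e & \bar b\prec \bar a,\ \bar c\\
c\prec b,\ d,\ z  & \bar e\prec \bar b,\ \bar d & \bar d\prec \bar c\\
                  & d\prec \bar b,\ e,\ \bar z & e\prec \bar a\\
                  & z\prec \bar d,\ \bar z     & \bar z\prec \bar c .
\end{array}
$$
Exchanging each $x$ with $\bar x$ reverses the order. We take
$$I=\{a,b,c,d,e\},\qquad J=\{\bar a,\bar b,\bar c,\bar d,\bar e\}.$$
These are the ideal generated by $e$ and the filter generated by $\bar e$.
Write $x_i$ for the copy of $x$ in $I_i$ and $\bar x_j$ for the copy of
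$\bar x$ in $J_j$. The poset $Q_{m,n}$ has $5m+5n+2$ elements.

Label each covering relation $x\prec y$ of $\hat Q$ by the position of $y$ in
the list \eqref{list}, with $\hat 1$ placed last. Order the facets of
$\Delta(Q)$ lexicographically by their label sequences.

\begin{thm}\label{shell}
This lexicographic order is a shelling of the quotient complex $\Delta(Q)$.
\end{thm}

\begin{proof}
The table lists the $17$ facets $F_k$ in order, each with a face $G_k$. For
each vertex $x$ of $G_k$ in turn, the column headed ``in'' gives the number of
an earlier facet containing $F_k-x$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l|l@{\qquad\qquad}r|l|l|l}
k&F_k&G_k&\text{in}&k&F_k&G_k&\text{in}\\ \hline
1&a\,b\,\bar b\,\bar a&\emptyset& &
10&c\,b\,\bar d\,\bar c&c\,\bar d&3,\ 9\\
2&a\,b\,\bar b\,\bar c&\bar c&1&
11&c\,b\,e\,\bar a&c\,e&4,\ 8\\
3&a\,b\,\bar d\,\bar c&\bar d&2&
12&c\,d\,\bar b\,\bar a&d&8\\
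4&a\,b\,e\,\bar a&e&1&
13&c\,d\,\bar b\,\bar c&d\,\bar c&9,\ 12\\
5&a\,\bar e\,\bar b\,\bar a&\bar e&1&
14&c\,d\,e\,\bar a&d\,e&11,\ 12\\
6&a\,\bar e\,\bar b\,\bar c&\bar e\,\bar c&2,\ 5&
15&c\,d\,\bar z\,\bar c&\bar z&13\\
7&a\,\bar e\,\bar d\,\bar c&\bar e\,\bar d&3,\ 6&
16&c\,z\,\bar d\,\bar c&z&10\\
8&c\,b\,\bar b\,\bar a&c&1&
17&c\,z\,\bar z\,\bar c&z\,\bar z&15,\ 16\\
9&c\,b\,\bar b\,\bar c&c\,\bar c&2,\ 8& & & &
\end{array}
$$
Thus every vertex of $G_k$ is a topological descent of $F_k$. In each row
$F_k$ is the first facet containing $G_k$, so the set of topological descents
of $F_k$ lies in no earlier facet.
\end{proof}

\begin{cor}\label{cm}
For all $m,n\ge1$, the complex $\Delta(Q_{m,n})$ is constructible of dimension
$3$.
\end{cor}

\begin{proof}
The facets of $\Delta(Q-J)$, in lexicographic order, are
$$abe,\qquad cbe,\qquad cde,\qquad cd\bar z,\qquad cz\bar z .$$
Each one after the first consists of an edge of its predecessor and a new
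vertex, so this is a shelling of a $2$-dimensional complex. The complex
$\Delta(Q-I)$ is isomorphic to it by the symmetry $x\leftrightarrow\bar x$.
The complex $\Delta(Q-I-J)$ is the edge $z\bar z$. Now apply Theorems
\ref{lift} and \ref{shell}.
\end{proof}

\section{An obstruction to partitioning $\Delta(Q_{m,n})$}\label{partsec}

\subsection{Trees within links}
Let $P$ be a ranked poset in which every maximal chain has four elements. If
$v$ has rank $1$, let $\Gamma_v$ be the Hasse diagram of the elements of ranks
$3$ and $4$ above $v$. If $v$ has rank $4$, let $\Gamma_v$ be the Hasse
diagram of the elements of ranks $1$ and $2$ below $v$. In both cases
$\Gamma_v$ is a subcomplex of the link of $v$, and every facet containing $v$
contains exactly one edge of $\Gamma_v$.

\begin{defn}
A step $x\to y$ along an edge of $\Gamma_v$ {\bf enters the tree} $K$ if $K$
is the component of $y$ after this edge is deleted, and $K$ is a tree not
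containing $x$.
\end{defn}

\begin{lem}\label{walk}
Fix an interval decomposition of $\Delta(P)$. Suppose the step $x\to y$ in
$\Gamma_v$ enters the tree $K$, that $y\in T(vx)$, and that $T(vw)$ is a facet
for each vertex $w$ of $K$. Then $T(v)$ is a facet containing a vertex of $K$.
\end{lem}

\begin{proof}
Put $x_0=x$ and $x_1=y$. Whenever $x_t\in K$, the facet $T(vx_t)$ contains
exactly one neighbor of $x_t$ in $\Gamma_v$, which we call $x_{t+1}$. Until
this walk backtracks, it stays in $K$ and moves away from $x$. Since $K$ is
finite, there is some $t\ge1$ with $x_t\in K$ and $x_{t+1}=x_{t-1}$.

The face $\{v,x_{t-1},x_t\}$ lies between $vx_{t-1}$ and $T(vx_{t-1})$. It
also lies between $vx_t$ and $T(vx_t)$. Hence the edges $vx_{t-1}$ and $vx_t$
belong to the same interval. An interval is closed under intersection, so it
contains the face $v$ as well. Thus $T(v)=T(vx_t)$.
\end{proof}

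\subsection{Counting the pairs $(i,j)$}
In $Q_{m,n}$ the element $\bar z$ is not above $a_i$, and $z$ is not below
$\bar a_j$. Reading off the covering relations, $\Gamma_{a_i}$ is the union of
the $n$ paths
\begin{equation}\label{up}
e_i - \bar a_j - \bar b_j - \bar c_j - \bar d_j \qquad (1\le j\le n),
\end{equation}
which meet only at $e_i$. Likewise $\Gamma_{\bar a_j}$ is the union of the $m$
paths
\begin{equation}\label{down}
\bar e_j - a_i - b_i - c_i - d_i \qquad (1\le i\le m),
\end{equation}
which meet only at $\bar e_j$. The {\bf test edges} of the pair $(i,j)$ are
the seven chains
$$a_i\bar a_j,\qquad a_i\bar b_j,\quad a_i\bar c_j,\quad a_i\bar d_j,\qquad
b_i\bar a_j,\quad c_i\bar a_j,\quad d_i\bar a_j .$$

\begin{prop}\label{count}
In any interval decomposition of $\Delta(Q_{m,n})$, there are at most $m+n$
pairs $(i,j)$ such that $T(\sigma)$ is a facet for all seven test edges
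$\sigma$ of $(i,j)$.
\end{prop}

\begin{proof}
Let $(i,j)$ be such a pair. The facets containing $a_i\bar a_j$ are
$$a_i\,b_i\,\bar b_j\,\bar a_j,\qquad a_i\,b_i\,e_i\,\bar a_j,\qquad
a_i\,\bar e_j\,\bar b_j\,\bar a_j ,$$
so $T(a_i\bar a_j)$ contains $\bar b_j$ or $b_i$.

Suppose it contains $\bar b_j$. By \eqref{up}, the step $\bar a_j\to\bar b_j$
in $\Gamma_{a_i}$ enters the tree on $\bar b_j,\bar c_j,\bar d_j$. Lemma
\ref{walk} shows that $T(a_i)$ is a facet meeting $J_j$. It also meets $I_i$,
so it lies in $Q^{ij}$.

Suppose instead that it contains $b_i$. By \eqref{down}, the step $a_i\to b_i$
in $\Gamma_{\bar a_j}$ enters the tree on $b_i,c_i,d_i$. In the same way,
$T(\bar a_j)$ is a facet lying in $Q^{ij}$.

In either case one of $T(a_1),\dots,T(a_m),T(\bar a_1),\dots,T(\bar a_n)$ is a
facet lying in $Q^{ij}$. A facet lies in only one $Q^{ij}$, since its bottom
element determines $i$ and its top element determines $j$. The bound follows.
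\end{proof}

\begin{cor}\label{nonpart}
If $mn>m+n$, then $\Delta(Q_{m,n})$ is not partitionable.
\end{cor}

\begin{proof}
In a partitioning, all $mn$ pairs have the property in Proposition
\ref{count}.
\end{proof}

Theorem \ref{main} follows from Corollaries \ref{cm} and \ref{nonpart} applied
to $Q_{2,3}$, which has $27$ elements and $102$ maximal chains.

\begin{rk}
{\rm Adjoining a new top element to a poset cones its order complex. This
preserves the Cohen-Macaulay property, and a partitioning of a cone restricts
to a partitioning of its base. Hence Garsia's conjecture fails in every
dimension at least $3$.}
\end{rk}

\section{A lattice with no partitioning}\label{latsec}

The poset $\hat Q_{2,3}$ is not a lattice. To obtain a lattice, we will use
pieces that share at most one element with each other, and then attach them to
a common Cohen-Macaulay base.

\subsection{The basic piece}
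Let $R$ be the poset with rank $1$ elements $a_1,a_2,c_1,c_2,w$ and with the
following further elements. Each is followed by the list of elements it
covers, and $i$ ranges over $\{1,2\}$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{rank }2&\text{rank }3&\text{rank }4\\ \hline
u:\ a_1,a_2   & s:\ d_1,b_1,u,b_2,d_2 & \alpha:\ s,e_1,e_1',e_2,e_2'\\
b_i:\ a_i,c_i & t_0:\ g_1,u,g_2       & \omega:\ s,t_0,t_1,t_2,h_1,h_2\\
f_i:\ c_i,w   & t_i:\ b_i,f_i,g_i     & \\
g_i:\ a_i,w   & h_i:\ d_i,f_i,z       & \\
d_i:\ c_i     & e_i:\ b_i,d_i'        & \\
d_i':\ c_i    & e_i':\ d_i,d_i'       & \\
z:\ w         &                       &
\end{array}
$$
Let $R^-$ be the ideal generated by $e_1,e_1',h_1,h_2,e_2',e_2$.

\begin{lem}\label{piece}
The complexes $\Delta(R)$ and $\Delta(R^-)$ are constructible of dimensions
$3$ and $2$, respectively, and $\hat R$ is a lattice.
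\end{lem}

\begin{proof}
The elements strictly below any element of rank $3$ form a path or a cycle. So
the ideal generated by an element of rank $3$ has a constructible
$2$-dimensional order complex. In each row below, add these ideals in the
order shown. Each one after the first meets the union of its predecessors in
the ideal generated by the corresponding entry on the right.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l@{\qquad}l@{\qquad}l}
R_{<\alpha}:& s,e_1,e_1',e_2,e_2' &
\{b_1\},\ \{d_1,d_1'\},\ \{b_2\},\ \{d_2,d_2'\}\\
R_{<\omega}:& s,t_0,t_1,t_2,h_1,h_2 &
\{u\},\ \{b_1,g_1\},\ \{b_2,g_2\},\ \{d_1,f_1\},\ \{d_2,f_2,z\}\\
R^-:& e_1,e_1',h_1,h_2,e_2',e_2 &
\{d_1'\},\ \{d_1\},\ \{z\},\ \{d_2\},\ \{d_2'\}
\end{array}
$$
The order complex of each overlap is a connected graph with at least one edge.
Hence these three posets have constructible $2$-dimensional order complexes.
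Now $\Delta(R)$ is the union of the cones over $\Delta(R_{<\alpha})$ and
$\Delta(R_{<\omega})$. They meet in the order complex of the ideal generated
by $s$, so $\Delta(R)$ is constructible.

By [BEZ, Lemma 2.1], a finite bounded poset is a lattice if any two elements
covered by a common element have a meet. This is clear in ranks $1$ and $2$,
since two elements of rank $2$ cover at most one element in common. In ranks
$3$ and $4$ we have
\begin{gather*}
\alpha\wedge\omega=s,\qquad s\wedge t_0=u,\qquad
s\wedge e_i=s\wedge t_i=b_i,\qquad s\wedge e_i'=s\wedge h_i=d_i,\\
e_i\wedge e_i'=d_i',\qquad t_0\wedge t_i=g_i,\qquad t_i\wedge h_i=f_i,\qquad
h_1\wedge h_2=z .
\end{gather*}
The remaining pairs covered by $\omega$ have meet $w$, and the remaining pairs
covered by $\alpha$ have meet $\hat 0$.
\end{proof}

\subsection{Assembling the lattice}
Let $D$ be an ideal in a poset $X$. To {\bf erect a pyramid} on $D$, adjoin to
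$X$ an element $x^*$ for each $x\in D\cup\{\hat0\}$, and put $y<x^*$ and
$y^*\le x^*$ whenever $y\le x$. The set $D$ and the new elements form an ideal
$\Pyr(D)$. We need two properties of this operation.

First, it preserves the property that $\hat X$ is a lattice, because
$x^*\wedge y=x\wedge y$ and $x^*\wedge y^*=(x\wedge y)^*$.

Second, $\Pyr(D)$ is the product of $D\cup\{\hat0\}$ with a two-element chain,
with the bottom element removed. Its order complex is therefore homeomorphic
to the cone over $\Delta(D)$ [Qu, Proposition 1.9]. The Cohen-Macaulay
property is topological [Mu]. So if $\Delta(D)$ is Cohen-Macaulay, then
$\Delta(\Pyr(D))$ is Cohen-Macaulay of dimension one higher.

Now construct a poset $L$ in three steps.
\begin{enumerate}
\item Take four elements, called the {\bf shared atoms}. For each of the six
pairs of them, take a copy of $R$ having that pair as $\{a_1,a_2\}$. The
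copies are otherwise disjoint.
\item Let $D$ be the ideal generated by the elements $b_1,f_1,f_2,b_2$ of all
six copies. Erect a pyramid on $D$.
\item Let $M$ be the union of $\Pyr(D)$ and the six copies of $R^-$. Erect a
pyramid on $M$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{lattice}]
Two copies of $R$ have at most one element in common, and that element is
minimal. By Lemma \ref{piece}, step (1) therefore produces the proper part of
a lattice. Hence $\hat L$ is a lattice.

Next we check the Cohen-Macaulay property over an arbitrary field. The order
complex of a union of ideals is the union of their order complexes, and
likewise for intersections, so we may apply Proposition \ref{glue}. Each copy
of $R$ meets $D$ in the path
$$a_1-b_1-c_1-f_1-w-f_2-c_2-b_2-a_2 .$$
Thus $\Delta(D)$ is a subdivision of the complete graph on four vertices, and
$\Delta(\Pyr(D))$ is Cohen-Macaulay of dimension $2$. We obtain $\Delta(M)$
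from it by attaching the copies of $\Delta(R^-)$ one at a time, each along its
path. Hence $\Delta(M)$ is Cohen-Macaulay of dimension $2$, and
$\Delta(\Pyr(M))$ is Cohen-Macaulay of dimension $3$. We obtain $\Delta(L)$
from the latter by attaching the copies of $\Delta(R)$ one at a time, each
along its copy of $\Delta(R^-)$. So $\Delta(L)$ is Cohen-Macaulay of dimension
$3$.

Suppose $\Delta(L)$ has a partitioning, and fix one copy of $R$. For $i=1,2$,
the facets containing $a_i\alpha$ are
$$a_i\,b_i\,s\,\alpha,\qquad a_i\,b_i\,e_i\,\alpha,\qquad a_i\,u\,s\,\alpha,$$
so $T(a_i\alpha)$ contains $b_i$ or $s$. The step $a_i\to b_i$ in
$\Gamma_\alpha$ enters the tree $K_i$ on $b_i,c_i,d_i,d_i'$. If
$b_i\in T(a_i\alpha)$, then $T(\alpha)$ meets $K_i$ by Lemma \ref{walk}. No
chain meets both $K_1$ and $K_2$, so $s\in T(a_i\alpha)$ for some $i$.

None of $s,t_0,t_1,t_2$ belongs to $M$, so nothing outside this copy of $R$
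lies above them. Hence the step $\alpha\to s$ in $\Gamma_{a_i}$ enters the
tree on $s,\omega,t_0,t_i$. By Lemma \ref{walk}, the facet $T(a_i)$ contains
one of these four elements. Its top element is therefore the $\alpha$ or the
$\omega$ of this copy.

Thus each of the six copies contains the top element of $T(a)$ for some shared
atom $a$. There are only four shared atoms, a contradiction.
\end{proof}

Both constructions need trees in lower intervals as well as in upper
intervals. They do not apply to face posets, and we leave the following
special case open.

\begin{qn}
Is the barycentric subdivision of every Cohen-Macaulay simplicial complex
partitionable?
\end{qn}

\section{A quotient complex $\Delta(B_{30})/G$ with no partitioning}
\label{boolsec}

For every permutation group $G$, the boolean cell complex $\Delta(B_n)/G$ is
Cohen-Macaulay in characteristic $0$ (see [GS], [Re]). We show that it may
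still have no partitioning. The obstruction again lies in a link, but now the
link has several facets with the same vertices.

Let $v_1,\dots,v_{15}$ be the nonzero vectors of $V=\FF_2^4$. Let
$C\subseteq\FF_2^{15}$ be the kernel of the map
$\epsilon\mapsto\sum_t\epsilon_tv_t$, which is the Hamming code. Let
$G\subseteq S_{30}$ consist of the permutations
$\prod_t(2t-1,2t)^{\epsilon_t}$ for $\epsilon\in C$.

\begin{thm}
The quotient complex $\Delta(B_{30})/G$ is not partitionable.
\end{thm}

\begin{proof}
The group $G$ fixes the chain $\rho$ consisting of the sets $\{1,\dots,2t\}$
for $1\le t\le14$. A maximal chain through $\rho$ is specified by choosing,
for $1\le t\le 15$, which of $2t-1$ and $2t$ is inserted first. These chains
form a copy of $\FF_2^{15}$ on which $G$ acts by translation by $C$. So the
facets of the quotient that contain $\rho$ are indexed by $V$.

For $U\subseteq\{1,\dots,15\}$, let $V_U$ be the span of the $v_t$ with
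$t\in U$. Deleting the ranks $2t-1$ with $t\in U$ from two facets $x,y\in V$
gives the same face exactly when $x-y\in V_U$.

Suppose there is a partitioning. For $x\in V$, let $S_x$ be the set of $t$
such that $2t-1$ is in the support of the minimal face assigned to $x$. Each
of the faces just described lies in exactly one interval. This says:
\begin{equation}\label{coset}
\text{each coset of $V_U$ contains exactly one $x$ with
$S_x\cap U=\emptyset$.}
\end{equation}
Hence the number of $x$ with $S_x\cap U=\emptyset$ is $|V/V_U|$. This is also
the number of linear forms on $V$ vanishing on $V_U$. By inclusion-exclusion,
each set occurs as often among the $S_x$ as it does among the sets
$\{t:\varphi(v_t)=1\}$ for $\varphi\in V^*$. In particular, for each $x$ there
is a linear form $\varphi_x$ with $S_x=\{t:\varphi_x(v_t)=1\}$.

If $x\ne y$, then $x+y=v_t$ for some $t$. By \eqref{coset} with $U=\{t\}$,
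exactly one of $S_x,S_y$ contains $t$. So the $16\times16$ matrix $A$ over
$\FF_2$ with entries
$$A_{xy}=(\varphi_x+\varphi_y)(x+y)
=\varphi_x(x)+\varphi_x(y)+\varphi_y(x)+\varphi_y(y)$$
has zeros on the diagonal and ones elsewhere. Its square is the identity, so
it has rank $16$. However, the four terms on the right are matrices of rank at
most $1,4,4,1$. Thus $A$ has rank at most $10$, a contradiction.
\end{proof}

\section{An application to Stanley depth}\label{depthsec}

Let $\Bbbk$ be a field. The face ring $\Bbbk[\Delta(P)]$ is the quotient of a
polynomial ring by the edge ideal of the incomparability graph of $P$. Herzog,
Vladoiu and Zheng [HVZ] showed that the Stanley depth
$\operatorname{sdepth}\Bbbk[\Delta]$ of a face ring is the maximum, over all
interval decompositions of $\Delta$, of $\min_\sigma|T(\sigma)|$.

Stanley [St2] conjectured that $\operatorname{sdepth}\ge\operatorname{depth}$,
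and this was disproved in [DGKM]. Theorem \ref{main} shows that it fails even
for quotients by edge ideals. Katth\"an [Ka] proposed the weaker inequality
$\operatorname{sdepth}\ge\operatorname{depth}-1$. No inequality of this form
holds for these rings.

\begin{thm}
Let $P$ be the ordinal sum of $k$ copies of $Q_{4,4}$. Then $\Bbbk[\Delta(P)]$
is a Cohen-Macaulay quotient of a polynomial ring in $42k$ variables by an
edge ideal, and
$$\operatorname{depth}\Bbbk[\Delta(P)]=4k,\qquad
\operatorname{sdepth}\Bbbk[\Delta(P)]\le 4k-\frac{k}{14}.$$
\end{thm}

\begin{proof}
Denote the summands by $P_1,\dots,P_k$. The complex $\Delta(P)$ is the join of
the $\Delta(P_l)$, so its face ring is the tensor product of theirs. By
Corollary \ref{cm}, it is Cohen-Macaulay of Krull dimension $4k$.

The poset $Q_{4,4}$ has $16$ pairs $(i,j)$ and $112$ test edges. By
Proposition \ref{count}, in every interval decomposition of $\Delta(Q_{4,4})$
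at least $16-8=8$ test edges lie in intervals whose top is not a facet.

Fix an interval decomposition of $\Delta(P)$. Choose a test edge $\sigma_l$ in
each $P_l$, uniformly and independently, and put
$\sigma=\sigma_1\cup\dots\cup\sigma_k$. Fix $l$, and condition on the union
$\sigma'$ of the other $k-1$ edges. The faces $\sigma'\cup\tau$ with
$\tau\in\Delta(P_l)$ form a copy of $\Delta(P_l)$. An interval $[F',F]$ that
meets this copy does so in the interval $[F'\cap P_l,F\cap P_l]$. We thus
obtain an interval decomposition of $\Delta(P_l)$ in which the top above
$\sigma_l$ is $T(\sigma)\cap P_l$. Hence $|T(\sigma)\cap P_l|\le3$ with
probability at least $8/112=1/14$.

Summing over $l$, the expected value of $|T(\sigma)|$ is at most $4k-k/14$. So
some interval has a top of at most this size.
\end{proof}

\begin{thebibliography}{DGKM}

\bibitem[Bj]{Bj}
A. Bj\"orner, {\it Topological methods}, in Handbook of Combinatorics,
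Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem[BEZ]{BEZ}
A. Bj\"orner, P. Edelman and G. Ziegler, {\it Hyperplane arrangements with a
lattice of regions}, Discrete Comput. Geom. {\bf 5} (1990), 263--288.

\bibitem[BW]{BW}
A. Bj\"orner and M. Wachs, {\it On lexicographically shellable posets},
Trans. Amer. Math. Soc. {\bf 277} (1983), 323--341.

\bibitem[DGKM]{DGKM}
A. Duval, B. Goeckner, C. Klivans and J. Martin, {\it A non-partitionable
Cohen-Macaulay simplicial complex}, Adv. Math. {\bf 299} (2016), 381--395.

\bibitem[Ga]{Ga}
A. Garsia, {\it Combinatorial methods in the theory of Cohen-Macaulay rings},
Adv. Math. {\bf 38} (1980), 229--266.

\bibitem[GS]{GS}
A. Garsia and D. Stanton, {\it Group actions on Stanley-Reisner rings and
invariants of permutation groups}, Adv. Math. {\bf 51} (1984), 107--201.

\bibitem[He1]{He1}
P. Hersh, {\it Lexicographic shellability for balanced complexes},
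J. Algebraic Combin. {\bf 17} (2003), 225--254; arXiv:math/0311262.

\bibitem[He2]{He2}
P. Hersh, {\it A partitioning and related properties for the quotient complex
$\Delta(B_{lm})/S_l\wr S_m$}, J. Pure Appl. Algebra {\bf 178} (2003),
255--272; arXiv:math/0311266.

\bibitem[HVZ]{HVZ}
J. Herzog, M. Vladoiu and X. Zheng, {\it How to compute the Stanley depth of a
monomial ideal}, J. Algebra {\bf 322} (2009), 3151--3169.

\bibitem[Ho]{Ho}
M. Hochster, {\it Rings of invariants of tori, Cohen-Macaulay rings generated
by monomials, and polytopes}, Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem[JV]{JV}
M. Juhnke-Kubitzke and L. Venturello, {\it A balanced non-partitionable
Cohen-Macaulay complex}, Algebr. Comb. {\bf 2} (2019), 1149--1157.

\bibitem[Ka]{Ka}
L. Katth\"an, {\it Betti posets and the Stanley depth}, Arnold Math. J.
{\bf 2} (2016), 267--276.

\bibitem[Ko]{Ko}
D. Kozlov, {\it General lexicographic shellability and orbit arrangements},
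Ann. Comb. {\bf 1} (1997), 67--90.

\bibitem[Mu]{Mu}
J. Munkres, {\it Topological results in combinatorics}, Michigan Math. J.
{\bf 31} (1984), 113--128.

\bibitem[Qu]{Qu}
D. Quillen, {\it Homotopy properties of the poset of nontrivial $p$-subgroups
of a group}, Adv. Math. {\bf 28} (1978), 101--128.

\bibitem[Re]{Re}
V. Reiner, {\it Quotients of Coxeter complexes and $P$-partitions},
Mem. Amer. Math. Soc. {\bf 95} (1992), no. 460.

\bibitem[St1]{St1}
R. Stanley, {\it Balanced Cohen-Macaulay complexes}, Trans. Amer. Math. Soc.
{\bf 249} (1979), 139--157.

\bibitem[St2]{St2}
R. Stanley, {\it Linear Diophantine equations and local cohomology},
Invent. Math. {\bf 68} (1982), 175--193.

\bibitem[Wo]{Wo}
R. Woodroofe, {\it Partitionability is NP-complete}, preprint 2026,
arXiv:2610.27083.

\end{thebibliography}
\end{document}
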